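# Exact criteria for an extinction phase in degree-penalized contact processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions on the degree distribution for the degree-penalized contact process of Bartha, Komjáthy and Valesin to have an extinction phase, on Galton–Watson trees and on the configuration model. This settles the three cases they left open. The main tool is a recursive bound on trees that involves only the squares of the infection rates. It also sharpens the Nguyen–Sly bound on the extinction time of the classical contact process.

## 1. Results

### The model

Fix $0\le\nu\le\mu$ and put
$$f(x,y)=\max(x,y)^\mu\min(x,y)^\nu,\qquad \zeta=1-2\mu,\qquad \alpha=1-\mu-\nu .$$
On a multigraph with degrees $d_v$, infected vertices recover at rate 1, and each edge $uv$ transmits at rate $\lambda/f(d_u,d_v)$. The cases $\nu=0$ and $\nu=\mu$ are the *max penalty* and the *product penalty* of [1]. The interpolating family appears in [3], and $\mu=0$ is the classical contact process.

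Let $D\ge1$ be integer valued. We consider two graphs.

- The Galton–Watson tree with offspring law $D$, with the root initially infected.
- The configuration model $\mathcal G_n$ with $n$ i.i.d. degrees of law $D$, where $\mathbb ED<\infty$ and one half-edge is added if the total is odd. We write $T_n$ for the extinction time when all vertices are initially infected.

"Whp" means with probability tending to 1 as $n\to\infty$, with $\lambda$ fixed.

### Previously known results

For $\mu=0$, an extinction phase exists exactly when $D$ has an exponential moment (Huang and Durrett [6]; Bhamidi, Nam, Nguyen and Sly [2]). Nguyen and Sly [9, Theorem 1.3] proved $T_n\le n^{C\lambda^2\log(1/\lambda)}$ whp for small $\lambda$ when $\mathbb Ee^{10D}<\infty$. They asked for upper and lower bounds that match including the logarithm.

For $\mu>0$, Bartha, Komjáthy and Valesin [1] proved the following.

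**(K1)** Let $\mu<1/2$ and $\liminf_k k^{-\zeta}\log(1/\mathbb P(D=k))=0$. Equivalently, $\mathbb Ee^{bD^\zeta}=\infty$ for all $b>0$. For the product penalty and every $\lambda>0$, the process survives locally with positive probability on almost every tree. If $D\ge3$, then also $T_n\ge e^{cn}$ whp for some $c>0$ (Theorems 2.1 and 2.3(a)). By monotonicity this holds for all $\nu\le\mu$. For $\mu=0$ it is in [2, 6].

**(K2)** If $f(x,y)\ge\sqrt{xy}$ and $\lambda<1$, the process dies out on every graph from every finite set (Theorem 2.2). This covers $\alpha\le0$.

**(K3)** For the max penalty with $1/2<\mu<1$, the process on the tree dies out for small $\lambda$ if $\mathbb ED^{1-\mu}<\infty$. It survives for all $\lambda>0$ if $\mathbb P(D\ge k)=k^{-a+o(1)}$ with $0<a<1-\mu$ (Theorem 2.5).

**(K4)** For the same penalty on configuration models with power-law exponent $\tau$, survival is exponentially long if $\tau<3-\mu$. Extinction takes logarithmic time for small $\lambda$ if $\tau>3$, under further regularity assumptions (Theorems 2.8 and 2.9).

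They left open whether the condition in (K1) is sharp, the boundary $a=1-\mu$ in (K3), and the range $3-\mu\le\tau\le3$ in (K4). The first gap is also pointed out in [3, Section 4.2]. I know of no later resolution of these questions.

### New results

**Theorem 1 (trees).** Consider the condition
$$\begin{cases}\mathbb Ee^{bD^\zeta}<\infty\ \text{ for some }b>0,&\text{if }\mu<1/2,\\ \sup_k k^{\alpha}\,\mathbb P(D\ge k)<\infty,&\text{if }\mu\ge1/2.\end{cases}$$
If it holds, there is $\lambda_0>0$ such that the process dies out almost surely for $\lambda\le\lambda_0$. If it fails, then for every $\lambda>0$ the process survives with positive probability on almost every tree.

**Theorem 2 (configuration model).**

(a) Let $\mu<1/2$ and $\mathbb Ee^{bD^\zeta}<\infty$ for some $b>0$. There are $\lambda_0,C>0$ such that
$$T_n\le n^{C\lambda^2}\quad\text{whp, for every }0<\lambda\le\lambda_0 .$$
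If also $\mathbb P(D\ge k)\ge e^{-b'k^\zeta}$ for some $b'$ and all $k\ge1$, then $T_n\ge n^{c\lambda^2}$ whp, with $c>0$ independent of $\lambda$.

(b) Let $\mu\ge1/2$. If $\sup_k k^{1+\alpha}\,\mathbb P(D\ge k)<\infty$, then $T_n=\Theta_{\mathbb P}(\log n)$ for all small $\lambda$. Otherwise, for every $\lambda>0$ there is $c>0$ with $T_n\ge e^{cn}$ whp.

Thus the condition in (K1) is exactly sharp, on both graphs. For $\mu\ge1/2$ the criteria need no regularity of the tail. In particular, for the max penalty with $1/2\le\mu<1$ and $\mathbb P(D\ge k)\asymp k^{1-\tau}$, there is a phase of fast extinction if and only if $\tau\ge3-\mu$.

At $\mu=0$, Theorem 2(a) removes the factor $\log(1/\lambda)$ from the bound of [9] and needs only some exponential moment. It gives matching exponents for exponential tails, though not for Poisson degrees. Propositions 8 and 11 treat deterministic degree sequences.

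Two parts of Theorem 1 are quoted: survival for $\mu<1/2$ is (K1), and the case $\alpha\le0$ is (K2). Everything else is proved below.

### The main tool

In a tree $\mathcal T$ with root $o$, let $\mathcal T_u$ consist of $u$ and its descendants. Let $r_u$ be the rate between $u$ and its parent. Write $[o,w]$ for the path from $o$ to $w$, and $(o,w]$ for this path without $o$. For a subtree $P\ni o$, let $\partial P$ be the set of vertices outside $P$ whose parent is in $P$. For finite $\mathcal T$, define from the leaves upward
$$X_v=\prod_{u\text{ child of }v}(1+7y_u),\qquad y_u=r_u^2X_u,\qquad \Pi(P)=\prod_{u\in\partial P}(1+7y_u).$$

**Theorem 3.** Consider the contact process started from $o$ on a finite tree with arbitrary symmetric rates. The expected total time $G(o,w)$ for which $w$ is infected satisfies
$$\sum_wG(o,w)^2\le X_o,\qquad G(o,w)\le\Pi([o,w])\prod_{x\in(o,w]}2r_x .$$

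The recursion of [2] has the same form with $r_u$ in place of $7r_u^2$. At a vertex of degree $d$ it costs $\exp(C\lambda d^{1-\mu})$. Ours costs $\exp(C\lambda^2d^{1-2\mu})$, which matches the survival time of a star.

The proof combines delayed recoveries [2] with independent copies of the process in subtrees [8]. As in [9], the gain comes from discarding infections that do not matter. Here we discard whole excursions that never return, and control the others by self-duality.

## 2. Preliminaries

A *network* is a finite set with symmetric rates $r(u,v)\ge0$. Loops are ignored and parallel edges add their rates. We use the usual graphical representation by recovery marks and arrows, which also defines the process on infinite trees.

For a vertex set $S$, let $p^S_t(u,w)$ be the probability of an infection path inside $S$ from $(u,0)$ to $(w,t)$. Put $G_S=\int_0^\infty p^S_t\,dt$. These quantities increase with $S$ and with the rates. By time reversal they are symmetric in $u,w$.

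Integrating $p^S_{s+t}(u,u)\le\sum_wp^S_s(u,w)p^S_t(w,u)$ over $s,t\ge0$ gives
$$\int_0^\infty t\,p_t^S(u,u)\,dt\le\sum_wG_S(u,w)^2. \tag{1}$$
For $o\in S\subset H$, splitting a path at its first arrow out of $S$ gives
$$G_H(o,w)\le G_S(o,w)+\sum_{x\in S,\ y\in H\setminus S}G_S(o,x)\,r(x,y)\,G_H(y,w). \tag{2}$$
Suppose $S$ is joined to $H\setminus S$ by a single edge $uv$, with $u\in S$. Applying (2) from $w$ and using symmetry,
$$G_H(o,w)\le G_H(o,v)\,r(u,v)\,G_S(u,w)\qquad(o\notin S,\ w\in S). \tag{3}$$

**Lemma 4.** In a network $V$ with $n$ vertices, let $\chi=\max_v\sum_wG_V(v,w)$. The mean extinction time from full infection is at most $2\chi(2\log_2n+3)$.

*Proof.* Let $m_v(t)=\sum_wp^V_t(v,w)$ and $m(t)=\sup_{s\ge t}\max_vm_v(s)\le n$. Since $\int m_v\le\chi$, there is $t_v\le2\chi$ with $m_v(t_v)\le1/2$. For $s\ge t_v$ we have $m_v(s)\le m_v(t_v)\,m(s-t_v)$. Hence $m(t+2\chi)\le m(t)/2$. The probability of survival to time $2\chi j$ is therefore at most $\min(1,n^22^{-j})$. Sum over $j\ge0$. ∎

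In the configuration model, write $\operatorname{vol}(S)=\sum_{v\in S}d_v$, and let $N\ge n$ be the total degree. Any $j$ prescribed disjoint pairs of half-edges are all matched with probability
$$\prod_{i=1}^j(N-2i+1)^{-1}\le(e/N)^j. \tag{4}$$
Indeed, the geometric mean of $N-1,N-3,\dots,N-2j+1$ decreases in $j$, and $(N-1)!!\ge(N/e)^{N/2}$.

## 3. The tree inequality

The next lemma allows cycles. It unfolds them into the tree of self-avoiding paths, a device familiar from [10].

Let $H$ be a network and $o\in B\subset H$. Suppose each component of $H\setminus B$ is joined to $B$ by exactly one edge. If this edge is $uv$ with $v\in B$, call $u$ an *outer neighbour* of $v$ and denote the component by $\mathcal T_u$. Choose numbers
$$a_v\ge\sum_{u\text{ outer neighbour of }v}r(u,v)^2\sum_wG_{\mathcal T_u}(u,w)^2\qquad(v\in B).$$
Let $\mathcal W$ be the tree whose nodes are the self-avoiding paths in $B$ starting at $o$. The children of a node are its one-step extensions. Let $r_\gamma$ be the rate of the last edge of $\gamma$. For $\gamma$ ending at $v$, define
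$$L_\gamma=e^{a_v}\prod_{\gamma'\text{ child of }\gamma}(1+r_{\gamma'}L_{\gamma'}). \tag{5}$$

**Lemma 5.** For $v\in B$ we have $G_H(o,v)\le L_{(o)}$. If $H$ and $B$ are trees, so that $\mathcal W$ is identified with $B$, then
$$G_H(o,v)\le\prod_{x\in(o,v]}r_x\prod_{x\in[o,v]}e^{a_x}\prod_{u\in B\cap\partial[o,v]}(1+r_uL_u). \tag{6}$$

*Proof.* **Step 1: clocks.** Give each node $\gamma$ ending at $v$ a rate-1 recovery clock. For each neighbour $x$ of $v$ in $H$, give it an arrow clock of rate $r(v,x)$.

Each ring of the arrow clock to an outer neighbour $u$ launches an *excursion*. This is a fresh copy of the graphical representation on $\mathcal T_u$, including arrows $u\to v$, in which $u$ is infected at the launch time. All clocks are independent.

A *return* is a ring of the excursion's arrow $u\to v$ while $u$ is infected in that excursion. Let $\sigma_u$ be the time from launch to the last return, or $0$ if there is none. The excursion is *pending* from its launch up to and including its last return. Bound $\sigma_u$ by the sum of all return times, measured from the launch. Then (1) gives
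$$\mathbb E\sigma_u\le r(u,v)\int_0^\infty t\,p_t^{\mathcal T_u}(u,u)\,dt\le r(u,v)\sum_wG_{\mathcal T_u}(u,w)^2.$$
Hence $a_v\ge\sum_ur(u,v)\mathbb E\sigma_u$. Both claimed bounds increase with the $a_v$, so it suffices to prove them with $a_v=\sum_ur(u,v)\mathbb E\sigma_u$.

**Step 2: a labelled contact process.** Each infected vertex carries a label, and uses that label's recovery and arrow clocks until it recovers. Initially $o$ has label $(o)$. A healthy vertex that becomes infected is labelled as follows.

- Suppose a vertex labelled $\gamma$ infects $x\in B$. The new label is the extension $\gamma x$ if $x\notin\gamma$, and otherwise the initial segment of $\gamma$ ending at $x$.
- If it infects an outer neighbour, the new label is the excursion just launched.
- Infections inside $\mathcal T_u$ pass on the excursion label.
- An infection from $\mathcal T_u$ into $B$ receives as its label the node that launched the excursion.

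The clocks in use are chosen from the past alone, are distinct, and have the correct rates. So the infected set is the contact process on $H$.

**Step 3: active nodes.** Initially only $(o)$ is active. An active node $\gamma$ activates an inactive child $\gamma x$ when its arrow clock to $x$ rings. Only excursions launched by active nodes are counted. An active node becomes inactive at the first ring of its recovery clock at which it has no active child and no pending excursion. The root is never reactivated. Ancestors of active nodes are always active.

We claim that every node in use as a label is active. When a node is deactivated, its recovery clock rings, so a vertex carrying it recovers. It remains to check newly assigned node labels, by induction over the jumps of the contact process. Such a label is one of three things:

- a child that is activated at that moment or is already active;
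- an ancestor of an active node;
- a node that launched an excursion while active and now receives a return from it.

In the last case the excursion has been pending since its launch, so the node is still active. This proves the claim.

Thus the root is active whenever $v\in B$ is infected. If $B$ is a tree, the node $[o,v]$ is active as well.

**Step 4: mean activity times.** Regard the durations $\sigma_u$ as independent marks attached to the launch times. The activity process is then driven by independent marked Poisson processes, and each activation of a node starts afresh. We show, from the leaves of $\mathcal W$ upward, that an activity period of $\gamma$ has mean $L_\gamma$.

Keep $\gamma$ active forever. Each child $\gamma'$ then alternates between exponential inactive periods of rate $r_{\gamma'}$ and active periods of mean $L_{\gamma'}$. The pending excursions form an $M/G/\infty$ queue of load $a_v$. These processes are independent. Call the system *idle* when no child is active and no excursion is pending. The probability of being idle converges to
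$$e^{-a_v}\prod_{\gamma'}(1+r_{\gamma'}L_{\gamma'})^{-1}=1/L_\gamma .$$
The system regenerates when idle, so this is also the long-run fraction of idle time.

Measured in idle time, the busy periods arrive as a Poisson process and are i.i.d. A true activity period of $\gamma$ ends after an independent $\mathrm{Exp}(1)$ amount of idle time. So the mean time it spends in any set of states equals the long-run time spent in that set per unit of idle time. This is $L_\gamma$ times the long-run fraction of time spent in the set. In particular, the mean length of the period is $L_\gamma$, which proves the first bound.

Let $t_\gamma(\delta)$ be the mean time for which $\delta$ is active during one activity period of $\gamma$. If $\delta$ lies in the subtree of the child $\gamma'$, the same identity gives
$$t_\gamma(\delta)=L_\gamma\,\frac{r_{\gamma'}\,t_{\gamma'}(\delta)}{1+r_{\gamma'}L_{\gamma'}},\qquad t_\delta(\delta)=L_\delta .$$
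Iterating along $[o,v]$ and substituting (5) gives (6). ∎

**Proof of Theorem 3.** Call a non-root vertex $u$ *light* if $y_u\le1/4$, and *heavy* otherwise. Define from the leaves upward
$$L_v=\prod_{u\text{ child of }v}\varphi_u,\qquad \varphi_u=\begin{cases}e^{y_u},&u\text{ light},\\1+r_uL_u,&u\text{ heavy}.\end{cases}$$
By induction,
$$\varphi_u^2\le1+5y_u,\qquad L_v^2\le X_v. \tag{7}$$
Here we use $e^{2y}\le1+5y$ for $0\le y\le1/4$, and $(1+\sqrt y)^2\le1+5y$ for $y\ge1/4$.

For $w\in\mathcal T_v$, with the boundary taken in $\mathcal T_v$, put
$$Y(v,w)=\prod_{x\in(v,w]}2r_x^2\prod_{u\in\partial[v,w]}(1+5y_u).$$
Then $\sum_wY(v,w)\le X_v$. Indeed, assuming this for the children $u$ of $v$,
$$\sum_wY(v,w)\le\prod_u(1+5y_u)+\sum_u2y_u\prod_{u'\ne u}(1+5y_{u'})\le\prod_u(1+7y_u).$$
So both assertions follow from $G(o,w)^2\le Y(o,w)$, which we prove by induction on the size of the tree.

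Delete the edge above every light vertex, and let $B$ be the component of $o$. By the induction hypothesis, Lemma 5 applies with $a_v$ equal to the sum of $y_u$ over the light children $u$ of $v$. The numbers (5) are then the $L_v$ just defined, and (6) reads
$$G(o,v)\le\prod_{x\in(o,v]}r_x\prod_{u\in\partial[o,v]}\varphi_u\qquad(v\in B). \tag{8}$$
With (7), this proves the claim for $w\in B$.

Otherwise $w\in\mathcal T_u$ for a light child $u$ of some $v\in B$. By (3) and the induction hypothesis,
$$G(o,w)^2\le G(o,v)^2\,r_u^2\,Y(u,w).$$
Insert (8), bounding $\varphi_u^2$ by $e^{1/2}<2$ and the other factors by (7). This gives $G(o,w)^2\le Y(o,w)$. ∎

**Corollary 6.** Let $H$ be a rooted tree with one extra edge $xx'$, possibly a loop or a parallel edge, and with all rates at most 1. Let $P=[o,x]\cup[o,x']$. Then $G_H(o,v)\le4^{|P|}\,\Pi(P)$ for $v\in P$.

*Proof.* Delete the edge above every light vertex outside $P$, and let $B$ be the component of $o$. Apply Lemma 5 with $a_v$ equal to the sum of $y_u$ over the outer neighbours of $v$. Theorem 3 permits this choice.

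A self-avoiding path that leaves $P$ cannot come back. If it ends at $u\notin P$, then $L_\gamma=L_u$. For steps inside $P$, use $1+r_{\gamma'}L_{\gamma'}\le2L_{\gamma'}$. Each vertex of $P$ is the endpoint of at most two self-avoiding paths from $o$. Hence
$$L_{(o)}\le2^{2|P|}\prod_{u\in\partial P}\varphi_u^2\le4^{|P|}\,\Pi(P).\qquad∎$$

## 4. Proof of Theorem 1

For extinction it suffices to show $\sum_wG(o,w)<\infty$ almost surely, since this sum bounds the mean extinction time given the tree. By monotone convergence we may truncate the tree at any depth, keeping its rates, provided the bounds do not depend on the depth. Write $D_v$ for the number of children of $v$, and $|w|$ for the generation of $w$.

### Extinction for $\mu<1/2$

Increase the rate between each $v$ and its children to $\lambda D_v^{-\mu}$. Take $\lambda$ so small that
$$\mathbb Ee^{14\lambda^2D^\zeta}\le2,\qquad 2\lambda\,\mathbb E\big[De^{14\lambda^2D^\zeta}\big]\le\tfrac12 .$$
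Induction on the depth gives $\mathbb EX_o\le2$, because
$$\mathbb EX_o\le\mathbb E\big[(1+14\lambda^2D^{-2\mu})^D\big]\le\mathbb Ee^{14\lambda^2D^\zeta}.$$

Now sum the second bound of Theorem 3 over generation $k$. The subtrees hanging off a path are independent, so the expectation factorizes. Each strict ancestor of $w$ contributes at most
$$\mathbb E\big[D\cdot2\lambda(1+14\lambda^2D^{-2\mu})^{D-1}\big]\le\tfrac12,$$
and $w$ contributes at most 2. Thus $\mathbb E\sum_{|w|=k}G(o,w)\le2^{1-k}$, which is summable.

### Extinction for $\mu\ge1/2$

By (K2) we may assume $\alpha>0$. Then $1-\mu\le1/2<1-\nu$. For $\theta\in(1/2,1-\nu)$, put
$$\kappa(x,y)=\frac{(y/x)^\theta}{f(x,y)}.$$

**Lemma 7.** Let $\rho$ be a measure on the positive integers with $\rho[k,\infty)\le Ak^{-\alpha}$ for all $k$. Then $x\int\kappa(x,y)\,\rho(dy)\le C(A,\mu,\nu,\theta)$ for all $x\ge1$.

*Proof.* The expression equals
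$$x^{1-\theta-\mu}\int_{y\le x}y^{\theta-\nu}\rho(dy)+x^{1-\theta-\nu}\int_{y>x}y^{\theta-\mu}\rho(dy).$$
We have $\theta-\mu<\alpha<\theta-\nu$. Summing over dyadic intervals bounds the two integrals by $Cx^{\theta-\nu-\alpha}$ and $Cx^{\theta-\mu-\alpha}$. In both terms the total exponent of $x$ is zero. ∎

Since $\mu\ge1/2$, the sum of $r_u^2$ over the children of any vertex is at most $\lambda^2$. If $e^{14\lambda^2}\le2$, induction gives $X_v\le2$ for all $v$. Hence $\Pi([o,w])\le2^{|w|+1}$, and Theorem 3 yields
$$G(o,w)\le2\prod_{x\in(o,w]}4r_x.$$
Apply Lemma 7 to the law of $D+1$, one generation at a time, to get
$$\mathbb E\Big[\sum_{|w|=k}d_w^\theta\prod_{x\in(o,w]}r_x\ \Big|\ d_o\Big]\le(C\lambda)^kd_o^\theta .$$
So $\sum_wG(o,w)<\infty$ almost surely when $4C\lambda<1$.

### Survival for $\mu\ge1/2$

Suppose $\sup_kk^\alpha\mathbb P(D\ge k)=\infty$, which forces $\alpha>0$. We may assume $\lambda\le1$. Put $\pi_k=\mathbb P(k\le D<2k)$. Dyadic summation shows that $k^\alpha\pi_k$ is unbounded. Fix $k$ with $\lambda k^\alpha\pi_k>4$.

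Call $v$ *marked* if $k\le D_v<2k$. Edges between marked vertices have rate at least $r=\lambda k^{\alpha-1}/2$. Consider the process with constant rate $r$ on the marked vertices, started from a marked root.

Let the offspring of an infected vertex be the marked children to which it sends an arrow before its first recovery. This defines a branching process with mean at least $k\pi_kr/(1+r)>1$. So infinitely many vertices are infected with positive probability. Marked vertices have bounded degree, so this cannot happen in finite time, and the process survives.

Let $q$ be the probability that the tree is such that this constant-rate process dies out almost surely from every marked vertex. We have shown $q<1$. The property passes to the subtrees of the root's children, so $q\le\mathbb Eq^D$. As $D\ge1$ and $D\not\equiv1$, this forces $q=0$. The original process reaches any given vertex with positive probability, so it survives with positive probability on almost every tree.

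With (K1), this proves Theorem 1. ∎

## 5. Proof of Theorem 2(a)

The upper bound follows from the next proposition, the law of large numbers and Markov's inequality.

**Proposition 8.** Let $\mu<1/2$. Consider deterministic degrees $d_v\ge1$ with $\sum_ve^{bd_v^\zeta}\le An$. There are $\lambda_0,C>0$, depending only on $A,b,\mu$, such that $\mathbb E[T_n\mid\mathcal G_n]\le n^{C\lambda^2}$ whp for $0<\lambda\le\lambda_0$.

Put $c=b/4$ and $q=c/(7\lambda^2)$, and take $\lambda$ small. The maximum degree $\Delta$ is $O((\log n)^{1/\zeta})$.

On a rooted subtree of $\mathcal G_n$, give the edge from $v$ to each child the rate $\lambda d_v^{-\mu}$, where $d_v$ is the degree in $\mathcal G_n$. This is at least the true rate of that edge. Define $X$, $y$ and $\Pi$ using these rates.

**Lemma 9.** Whp the following holds for all rooted subtrees $\mathcal T$ of $\mathcal G_n$. If $P\subset\mathcal T$ is a subtree containing the root, and each vertex of $P$ has at most two children in $P$, then
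$$\Pi(P)\le n^{2/q}\,2^{|P|}.$$

*Proof.* Let $z=eA\sup_{d\ge1}de^{-cd^\zeta}$ and $\varepsilon=\min(1,c/z)$. For a rooted subtree $S$, let $j_S(x)$ be the number of children of $x$ in $S$, and put
$$W(S)=\prod_{x\in S}e^{2cd_x^\zeta}\,(\varepsilon d_x^{-2\mu})^{j_S(x)} .$$

We first bound $\mathbb E\sum_SW(S)$, where the sum is over all rooted subtrees of $\mathcal G_n$. Encode $S$ by its root and, at each vertex, the half-edges leading to its children together with their partners. Apply (4), then drop the requirement that the vertices be distinct. The sum now factorizes. The total weight of branches with at most $h$ levels attached to a given half-edge is at most $z_h$, where $z_0=0$ and
$$z_{h+1}=\frac eN\sum_xd_x\,e^{2cd_x^\zeta}\,(1+\varepsilon d_x^{-2\mu}z_h)^{d_x}.$$
If $z_h\le z$, then $z_{h+1}\le\frac en\sum_xd_xe^{3cd_x^\zeta}\le z$. Summing over the root,
$$\mathbb E\sum_SW(S)\le\sum_xe^{3cd_x^\zeta}\le An.$$
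So $\sum_SW(S)\le n^2$ whp. Assume this from now on.

Let $u$ be a child of $v$ in $\mathcal T$, and put $a=7\lambda^2d_v^{-2\mu}$. We may assume $q\ge1$ and $7\lambda^2\le\varepsilon$. By convexity,
$$(1+7y_u)^q=(1+aX_u)^q\le(1+a)^{q-1}(1+aX_u^q)\le e^{cd_v^{-2\mu}}\big(1+\varepsilon d_v^{-2\mu}X_u^q\big).$$
Multiply over the at most $d_v$ children of $v$. By induction, $X_v^q$ is at most the sum of $W(S)$ over the subtrees $S\subset\mathcal T_v$ rooted at $v$.

Multiplying the same inequality over $u\in\partial P$ now gives
$$\Pi(P)^q\prod_{x\in P}e^{cd_x^\zeta}(\varepsilon d_x^{-2\mu})^{j_P(x)}\le\sum_{P\subset S\subset\mathcal T}W(S)\le n^2 .$$
Each factor in the product is at least $c_0=\inf_{d\ge1}e^{cd^\zeta}(\varepsilon/d)^2>0$. Finally, $c_0^{-1/q}\le2$ for small $\lambda$. ∎

Let $\Gamma_k(o)$ be the multigraph induced on the ball of radius $k$ around $o$.

**Lemma 10.** There is $K=K(A,b,\mu)\ge3$ such that whp the following holds for all $o$ and all $k\le\log n/(6\log K)$. The ball $\Gamma_k(o)$ has volume at most $4\Delta K^k\log n$, and it is a tree with at most one extra edge.

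*Proof.* Explore from $o$ breadth first, pairing one half-edge per step, for $\lfloor n^{1/5}\rfloor$ steps. Let $Z_i$ be the degree of the new vertex found at step $i$, or $0$ if there is none. Given the past, its mean is at most $\sum_vd_v^2/(N-2i)\le K_0$, for a constant $K_0\ge1$. Since $0\le Z_i\le\Delta$,
$$\mathbb E[e^{Z_i/\Delta}\mid\text{past}]\le e^{2K_0/\Delta},\qquad\text{so}\qquad\mathbb P\Big(\sum_{i\le j}Z_i>2K_0j+3\Delta\log n\Big)\le n^{-3}.$$
Take a union bound over $o$ and $j$. Whp, as long as $\operatorname{vol}\Gamma_k(o)\le n^{1/5}$,
$$\operatorname{vol}\Gamma_{k+1}(o)\le2K_0\operatorname{vol}\Gamma_k(o)+4\Delta\log n.$$
This gives the volume bound with $K=2K_0+1$. In the stated range that bound is below $n^{1/5}$, so the exploration reveals every edge of $\Gamma_k(o)$.

Each step hits a previously discovered vertex with conditional probability $O(\Delta n^{-4/5})$. Two such steps occur with probability $O(\Delta^2n^{-6/5})=o(1/n)$. A union bound over $o$ finishes the proof. ∎

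**Proof of Proposition 8.** As in [2, 9], we show that few infections leave a suitable ball. Assume the conclusions of Lemmas 9 and 10. Put $\ell=\lceil(2/q)\log_2n\rceil$. For small $\lambda$ and large $n$, Lemma 10 applies up to radius $2\ell$ and gives
$$\operatorname{vol}\Gamma_{2\ell}(o)\le2^{\ell-3}K^{2\ell}.$$
By Theorem 3 and Lemma 9, for any subtree $\mathcal T$ with root $u$ and any $w\in\mathcal T$ at depth $k$,
$$G_{\mathcal T}(u,w)\le2^{\ell+1}(4\lambda)^k. \tag{9}$$

Fix $o$. If $\Gamma_\ell(o)$ is a tree, let $H=\Gamma_\ell(o)$ and $P=\{o\}$.

Otherwise let $H=\Gamma_{2\ell}(o)$. This is a breadth-first tree with exactly one extra edge $xx'$, and that edge lies in $\Gamma_\ell(o)$. Let $P=[o,x]\cup[o,x']$, so that $|P|\le2\ell+1$. Corollary 6 and Lemma 9 give $G_H(o,v)\le2^{7\ell+3}$ for $v\in P$.

In both cases, (3) and (9) yield
$$G_H(o,w)\le2^{8\ell+3}(4\lambda)^{\operatorname{dist}(w,P)}\qquad(w\in H).$$
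Every vertex of $H$ with a neighbour outside $H$ is at distance at least $\ell$ from $P$. With $C_1=2^9K^2$ and $\lambda\le1/(8C_1)$, it follows that
$$\sum_wG_H(o,w)\le C_1^\ell,\qquad\sum_{w\in H,\ w'\notin H}G_H(o,w)\,r(w,w')\le(4C_1\lambda)^\ell\le\tfrac12 .$$

Apply (2) to $H\subset\mathcal G_n$, sum over the endpoint, and maximize over $o$. This gives $\chi\le C_1^\ell+\chi/2$. As $\chi$ is finite, $\chi\le2C_1^\ell$. Since $\ell\le1+(14\lambda^2/c)\log_2n$, Lemma 4 completes the proof. ∎

**The lower bound.** We use [7, Lemma 3.1]. There is an absolute $c_1>0$ such that, if $r<1$ and $r^2m$ is sufficiently large, the process with rate $r$ on a fully infected star with $m$ leaves survives to time $e^{c_1r^2m}$ with probability at least $1-e^{-c_1r^2m}$.

The two tail assumptions give $\log n/(3b')\le\Delta^\zeta\le C\log n$ whp. Fix $k_0$ with $\mathbb E[D;D\le k_0]>\frac34\mathbb ED$. Pair the half-edges of a vertex of degree $\Delta$ one by one. Whp it has $\Delta$ distinct neighbours, at least half of which have degree at most $k_0$.

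These form a star with $m\ge\Delta/2$ leaves and rates at least $r=\lambda\Delta^{-\mu}k_0^{-\nu}$. Then $r^2m\ge\lambda^2k_0^{-2\nu}\log n/(6b')$, which gives the lower bound. ∎

## 6. Proof of Theorem 2(b)

Throughout, $\mu\ge1/2$. For $u\ne v$, let $M_{uv}$ be the number of edges between $u$ and $v$ divided by $f(d_u,d_v)$. Let $M_{vv}=0$. The rate matrix is $\lambda M$. Write $M_{V'}$ for the principal submatrix of $M$ on $V'$, and $\|\cdot\|$ for the Euclidean operator norm.

### A spectral bound

**Proposition 11.** Let $\alpha>0$. Consider deterministic degrees $d_v\ge1$ with $N\le An$, and a deterministic vertex set $V'$ such that
$$\#\{v\in V':d_v\ge k\}\le Ank^{-1-\alpha}\qquad\text{for all }k\ge1. \tag{10}$$
Then $\|M_{V'}\|\le C(A,\mu,\nu)$ whp, uniformly over such degrees and sets.

*Proof.* All constants depend only on $A,\mu,\nu$. Condition (10) says that the $j$-th largest degree in $V'$ is at most $(An/j)^{1/(1+\alpha)}$ for every $j$. So these degrees are $o(n)$. With $\eta=\alpha/(1+\alpha)$, summing over $j$ gives
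$$\operatorname{vol}(Q)\le Cn(|Q|/n)^\eta\qquad(Q\subset V'). \tag{11}$$
Also, the measure $\rho=n^{-1}\sum_{u\in V'}d_u\delta_{d_u}$ satisfies $\rho[k,\infty)\le Ck^{-\alpha}$.

Put $s=2/\eta$. Choose $\delta>0$ so small that $\theta=1/2+\delta<1-\nu$ and $\alpha/(4\delta)\ge s+2$. By Lemma 7, there is $C_1$ with $2x\int\kappa(x,y)\rho(dy)\le C_1$ for all $x$. Call $v\in V'$ *bad* if
$$\sum_{u\in V'}M_{vu}(d_u/d_v)^\theta>2C_1+1,$$
and *good* otherwise.

**Step 1: bad vertices have light-tailed degrees.** Let $x=d_v$, and pair the half-edges of $v$ one by one. At least $n/2$ possible partners remain at each step. The probability that some partner lies in $V'$ and has degree above $x^{1/(4\delta)}$ is at most $Cx^{1-\alpha/(4\delta)}\le Cx^{-s-1}$.

Let $Z_i=\kappa(x,d_u)$ if the $i$-th partner belongs to some $u\in V'\setminus\{v\}$ with $d_u\le x^{1/(4\delta)}$. Otherwise let $Z_i=0$. Since $f(x,y)\ge y^{1/2}$, we have $\kappa(x,y)\le y^\delta x^{-1/2}$, and so $Z_i\le x^{-1/4}$. Also $\mathbb E[Z_i\mid\text{past}]\le C_1/x$. Using $e^t\le1+2t$ on $[0,1]$,
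$$\mathbb E\exp\Big(x^{1/4}\sum_iZ_i\Big)\le\exp(2C_1x^{1/4}).$$
Therefore
$$\mathbb P(v\text{ is bad})\le Cx^{-s-1}+e^{-x^{1/4}}\le C'x^{-s-1}.$$

We deduce that whp
$$\sum_{v\text{ bad}}d_v^s\le Cn. \tag{12}$$
The terms with $d_v>\log n$ have total mean $O(n/\log n)$, so Markov's inequality handles them.

The remaining terms have total mean $O(n)$. Switching two pairs of the matching affects the status of at most four vertices. It therefore changes their total by at most $h=4(\log n)^s$. A function of a uniform matching of $N$ points with this property deviates from its mean by at least $t$ with probability at most $2e^{-t^2/(Nh^2)}$ [11, Theorem 2.19]. Taking $t=n$ proves (12).

**Step 2: the edges at bad vertices are sparse.** Let $F$ be the set of non-loop edges inside $V'$ with at least one bad endpoint. We show that, for a constant $k$, whp every nonempty $Q\subset V'$ spans fewer than $k|Q|$ edges of $F$.

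Let $|Q|=t$, and let $S$ be the set of bad vertices in $Q$. Hölder's inequality and (12) give $\operatorname{vol}(S)\le Ct(n/t)^{\eta/2}$. With (11),
$$\operatorname{vol}(S)\operatorname{vol}(Q)\le C_2\,nt\,(t/n)^{\eta/2}. \tag{13}$$

Now fix any *deterministic* pair $S\subset Q$ that satisfies (13), with $|Q|=t$. By (4), the probability of at least $kt$ edges with one end in $S$ and the other in $Q$ is at most
$$\binom{\operatorname{vol}(S)\operatorname{vol}(Q)}{kt}\Big(\frac eN\Big)^{kt}\le\Big(\frac{e^2C_2}k\Big)^{kt}\Big(\frac tn\Big)^{\eta kt/2}.$$
Choose an integer $k\ge4/\eta$ with $(e^2C_2/k)^k\le1/(4e)$. There are at most $(2en/t)^t$ pairs with $|Q|=t$. The union bound over all pairs is at most $\sum_{t=1}^n(t/(2n))^t=o(1)$. This proves the claim.

Thus every nonempty $Q$ has a vertex with fewer than $2k$ edges of $F$ inside $Q$. Removing such vertices one at a time, we can orient $F$ with all out-degrees at most $2k$.

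**Step 3: the norm.** Let $z$ be a nonnegative vector on $V'$. We treat $F$ through its orientation, as in [5]. Since $f(d_u,d_v)\ge d_v^{1/2}$, its contribution to $\langle z,M_{V'}z\rangle$ is at most
$$\sum_{u\to v}\frac{2z_uz_v}{\sqrt{d_v}}\le\sum_{u\to v}\Big(z_u^2+\frac{z_v^2}{d_v}\Big)\le(2k+1)\|z\|^2.$$
On edges between good vertices, use
$$2z_uz_v\le z_v^2(d_u/d_v)^\theta+z_u^2(d_v/d_u)^\theta.$$
These edges contribute at most $(2C_1+1)\|z\|^2$. As $M_{V'}$ is symmetric with nonnegative entries, $\|M_{V'}\|\le2k+2C_1+2$. ∎

### A few exceptional vertices

For the borderline tail $\mathbb P(D\ge k)\asymp k^{-1-\alpha}$, the largest few degrees can violate (10). The next lemma deals with them. Its case $U=\varnothing$ is the spectral bound of [4].

**Lemma 12.** Let a network $V$ with $n\ge2$ vertices have rate matrix $R$. Suppose $\|R\|\le K$ and $\|R_{V\setminus U}\|\le1/2$, where $|U|\le m$. Then the mean extinction time from full infection is at most $C(K,m)\log n$.

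*Proof.* Let $V'=V\setminus U$. Comparison with the branching random walk gives $p_t^{V'}\le e^{t(R_{V'}-I)}$ entrywise. Hence $\|p_t^{V'}\|\le e^{-t/2}$. Take $t=2\log(2n)$. The probability that some infection path inside $V'$ crosses a given time interval of length $t$ is at most $ne^{-t/2}=1/2$.

A *passage* is either an arrow between two vertices of $U$, or a pair consisting of an arrow from $U$ to $V'$ and an arrow from $V'$ to $U$, linked by an infection path inside $V'$. Let $h$ be the restriction of $R\mathbf 1_U$ to $V'$. The expected number of passages whose time span meets $[t,t+1]$ is at most
$$\langle\mathbf 1_U,R\mathbf 1_U\rangle+\int_0^\infty(1+s)\,\langle h,p_s^{V'}h\rangle\,ds\le Km+6K^2m=:a.$$

Colour the arrows independently and uniformly with $j=1+\lceil2a\rceil$ colours. Consider the following events.

1. For each colour separately: no passage whose first arrow has that colour meets $[t,t+1]$.
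2. For each of $[0,t]$ and $[t+1,2t+1]$ separately: no infection path inside $V'$ crosses that interval.
3. Every vertex of $U$ has a recovery mark in $[t,t+1]$.

Each of the $j+2$ events in items 1 and 2 has probability at least $1/2$. All the events are decreasing in the arrows and increasing in the recovery marks. By Harris' inequality they hold together with probability at least $2^{-j-2}(1-e^{-1})^m$.

On their intersection, no infection path crosses $[0,2t+1]$. By item 2, such a path would visit $U$ during both $[0,t]$ and $[t+1,2t+1]$. By item 1, it would then stay at a single vertex of $U$ throughout $[t,t+1]$. This contradicts item 3.

Repeating the argument on successive intervals of length $2t+1$ proves the lemma. ∎

### Fast extinction

$T_n$ is at least the maximum of the $n$ first recovery times. So $T_n\ge\frac12\log n$ whp, and it remains to show that $T_n/\log n$ is tight.

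If $\alpha\le0$, then $f(x,y)\ge\sqrt{xy}$, so $\|M\|\le1$. Lemma 12 applies with $U=\varnothing$ for $\lambda\le1/2$.

Now let $\alpha>0$ and $\mathbb P(D\ge k)\le A_0k^{-1-\alpha}$. The probability that the $j$-th largest of $n$ samples of $D$ is at least $(A'n/j)^{1/(1+\alpha)}$ is at most
$$\binom nj\Big(\frac{A_0j}{A'n}\Big)^j\le\Big(\frac{eA_0}{A'}\Big)^j .$$
Fix $m\ge1$, and let $U$ consist of the $m$ vertices with the largest samples. Apply the bound with $A'=2eA_0$ for $j>m$, and with $A'=2^{m+1}eA_0$ for all $j\ge1$. The parity correction at most doubles one degree, and $N\le2n\,\mathbb ED$ whp. So, with probability at least $1-2^{1-m}-o(1)$, the hypotheses of Proposition 11 hold both

- for $V'=V\setminus U$, with a constant $A$ that does not depend on $m$, and
- for $V'=V$, with a constant that depends on $m$.

Hence, with probability at least $1-2^{1-m}-o(1)$, we have $\|M_{V\setminus U}\|\le C_*$ and $\|M\|\le C_m$, where $C_*$ does not depend on $m$. For $\lambda\le1/(2C_*)$, Lemma 12 then gives $\mathbb E[T_n\mid\mathcal G_n]\le C'_m\log n$. As $m$ is arbitrary, $T_n/\log n$ is tight.

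### Exponential survival

Suppose $\sup_kk^{1+\alpha}\mathbb P(D\ge k)=\infty$. Since $\mathbb ED<\infty$, this forces $\alpha>0$. We may assume $\lambda\le1$. We use an edge-expansion argument, as in [4].

Again let $\pi_k=\mathbb P(k\le D<2k)$. By dyadic summation we can fix $k$ with $\lambda k^{1+\alpha}\pi_k\ge320\,\mathbb ED$. Put
$$V_0=\{v:k\le d_v<2k\},\qquad m=|V_0|,\qquad\beta=\frac{k^2\pi_k}{80\,\mathbb ED}\ge4 .$$
Condition on the degrees. By the law of large numbers, $m\sim\pi_kn$ and $N\sim n\,\mathbb ED$.

Fix $S\subset V_0$ with $m/4\le|S|\le m/2$. Pair free half-edges of $S$ for $\lfloor km/8\rfloor$ steps. At each step at least $km/4$ half-edges of $V_0\setminus S$ are free. So the number of edges between $S$ and $V_0\setminus S$ dominates $\mathrm{Bin}(\lfloor km/8\rfloor,km/(4N))$, whose mean is at least $2\beta m$ for large $n$.

By Chernoff's bound, this number is below $\beta m$ with probability at most $e^{-\beta m/4}\le e^{-m}$. There are at most $2^m$ sets $S$. So whp each of them has at least $\beta m$ edges to $V_0\setminus S$.

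Edges inside $V_0$ have rate at least $\lambda k^{\alpha-1}/2$. Let $I_t$ be the number of infected vertices for the process restricted to $V_0$. While $m/4\le I_t\le m/2$, it increases at rate at least $\beta m\lambda k^{\alpha-1}/2\ge m$ and decreases at rate at most $m/2$. So $2^{-I_t}$ is a supermartingale in this range.

Each time $I_t$ arrives at $\lfloor m/2\rfloor$ from above, the probability that it falls below $m/4$ before exceeding $m/2$ is therefore at most $2^{1-m/4}$. The expected number of such arrivals by time $t$ is at most $mt$. Thus, whp,
$$\mathbb P(T_n\le t\mid\mathcal G_n)\le mt\,2^{1-m/4}.$$
Taking $t=2^{m/8}$ completes the proof of Theorem 2. ∎
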